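\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sH}{\mathsf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}

\title[Dimerization beyond the perturbative regime]{Dimerization in $O(n)$-invariant quantum spin chains\\ beyond the perturbative regime}
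\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $O(n)$-invariant spin chain with interaction $-uT-(1-u)Q$ is predicted to dimerize on an interval of $u$ which tends to $(-1,1)$ as $n\to\infty$. For large $n$, we prove dimerization, a spin gap and exponential decay of spin correlations when $|u|<5/9$, and also when $|u|<1$ is close to $1$. In particular, dimerization occurs arbitrarily close to both ends of the predicted phase. For negative $u$ it was known only in a small neighbourhood of $0$. We also show that no extremal ground state is translation-invariant. The proof is variational, and rests on a lower bound for the energy of unpaired particles inserted into the chain.
\end{abstract}

\maketitle

\section{Introduction}

We study the spin chain on $(\mathbb C^n)^{\otimes N}$ with Hamiltonian
\begin{equation}\label{eq:ham}
H_N=-\sum_{x=1}^{N-1}\big[uT_{x,x+1}+(1-u)Q_{x,x+1}\big],\qquad -1<u<1,
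\end{equation}
where $T|a,b\ra=|b,a\ra$ and $Q$ is the orthogonal projection onto the singlet $\sum_a|a,a\ra$. It commutes with the action of $O(n)$. For $n\ge3$ the chain is expected to \emph{dimerize} when
\begin{equation}\label{eq:phase}
-\tfrac{n-2}{n+2}<u<1,
\end{equation}
see \cite{TZX,BMNU,BR}. That is, it should have two $O(n)$-invariant ground states of period two, exchanged by a unit shift. The left end of \eqref{eq:phase} is the Reshetikhin point, and the right end is the $SU(n)$ ferromagnet.

We first recall what is known. At $u=0$, following work of Aizenman and Nachtergaele \cite{AN}, dimerization was proved for $n\ge17$ by Nachtergaele and Ueltschi \cite{NU} and for all $n\ge3$ by Aizenman, Duminil-Copin and Warzel \cite{ADCW}. Bj\"ornberg, M\"uhlbacher, Nachtergaele and Ueltschi \cite{BMNU} used a cluster expansion to obtain dimerization and a gap for large $n$ and $|u|<u_0$, with a small unspecified $u_0$. Bj\"ornberg and Ryan \cite[Theorem 1.1]{BR} obtain dimerization, convergence, exponential decay and a gap for $0\le u<1$ and $n>n_0(u)$, by a Peierls argument for random loops.

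A comment on normalization is needed. The theorem in \cite{BR} is stated for \eqref{eq:ham}, but the loop measure in its proof represents the Hamiltonian with $nQ$ in place of $Q$. The representation of \eqref{eq:ham} carries an additional factor $1/n$ for each double bar \cite[Theorem 2.1]{BMNU}. The parameter $\hat u$ of the loop measure in \cite{BR} is thus related to ours by $\frac u{1-u}=\frac1n\frac{\hat u}{1-\hat u}$, and fixing $\hat u$ means taking $u=O(1/n)$. In either normalization, \cite{BR} does not treat $u<0$.

Here we prove dimerization for large $n$ when $|u|<5/9$, and in intervals adjoining both $u=-1$ and $u=1$.

\subsection{Main theorem}

Let $J=\sum_{j\le n/2}\mathrm i\big(|2j\ra\la2j-1|-|2j-1\ra\la 2j|\big)$, which generates a rotation in $SO(n)$. Given an integer $R$, our order parameter is the local observable
\[
D_x=\cos\Big(\pi\sum_{j=1}^{R-1}\big(1-\tfrac jR\big)J_{x+j}\Big).
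\]
We write $\Lambda(A)$ for the support of a local operator $A$, and call $A$ \emph{charged} if its average under conjugation by $O(n)$ vanishes. For example, all traceless one-site operators are charged. Let $E_N$ be the lowest eigenvalue of $H_N$.

\begin{theorem}[Dimerization]\label{thm:main}
There are absolute constants $u_*<1$ and $c,C>0$ such that the following holds. Let
\[
|u|<\tfrac59\qquad\text{or}\qquad u_*<|u|<1 .
\]
Then there are $\gamma=\gamma(u)\in(0,\frac14]$ and $n_0(u)$, and for each $n\ge n_0$ an infinite set $\cN$ of even lengths, with these properties, where $R=\lceil250/\gamma\rceil$.
\begin{enumerate}[1.,leftmargin=*]
\item For $N\in\cN$, every ground state of $H_N$ satisfies
\[
(-1)^x\la D_x\ra\ge\tfrac9{10},\qquad 1\le x\le N-R.
\]
There are two distinct infinite-volume ground states, invariant under $O(n)$ and $2\mathbb Z$, which are exchanged by the unit shift. No extremal infinite-volume ground state is invariant under the unit shift.
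\item For $N\in\cN$, every ground state of $H_N$, every $A$, every charged $B$ and every $t\ge0$,
\[
\big|\la A\,\e^{-t(H_N-E_N)}B\ra\big|\le C\|A\|\|B\|\,|\Lambda(A)|\,\e^{-c\gamma(d(\Lambda(A),\Lambda(B))+t)} .
\]
\item For $N\in\cN$, the ground states of $H_N$ are $O(n)$-invariant vectors, and $H_N\ge E_N+\gamma$ on the orthogonal complement of the invariant vectors.
\end{enumerate}
If $|u|<\frac12$, then $\cN$ may be taken to contain all even lengths, with
\[
n_0=2\cdot10^5\,(1-2|u|)^{-5},\qquad\gamma=\tfrac14(1-2|u|)^2.
\]
If $|u|>u_*$, one may take $\gamma=\frac13(1-|u|)^2$, with $n_0=C(1+u)^{-5}$ for $u<0$ and $n_0=C(1-u)^{-3}$ for $u>0$.
\end{theorem}

For $|u|<\frac12$ it follows that any limit of ground states on $\{-L+1,\dots,L\}$ along even $L$ differs from any limit along odd $L$. In terms of the parameter $\hat u\in[0,1)$ of \cite{BR}, the conclusions hold for all even lengths once $n\ge\max\{10^7,3/(1-\hat u)\}$.

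\begin{remark}
The endpoints $\pm1$ are optimal. At $u=1$ there are translation-invariant product ground states. At $u=-1$, \eqref{eq:ham} is the $SO(n)$ AKLT chain, which for odd $n$ has a pure translation-invariant matrix product ground state \cite{TZX}. So, for large odd $n$, part 1 holds at $u=-1+(C/n)^{1/5}$ and fails at $u=-1$. This agrees with the predicted transition at $-1+\frac4{n+2}$.
\end{remark}

\begin{remark}
The theorem falls short of the full large-$n$ conjecture in two respects. First, it leaves open $5/9\le|u|\le u_*$. The only missing ingredient there is Theorem \ref{thm:tracer} below. Second, unlike \cite{BMNU,BR}, we do not control excitations within the invariant sector. We therefore do not prove a gap in that sector, nor convergence of the finite-volume states, nor extremality of our two states.
\end{remark}

\subsection{Background}

For large $n$, products of singlets along different pairings of the sites are nearly orthogonal. The operator $T$ moves the endpoints of the pairs, and $Q$ attracts two partners when they are neighbours. Heuristically a pair has length of order $(1-|u|)^{-1}$. Near $u=\pm1$ many pairs overlap, and the ground state is far from a product of nearest-neighbour singlets.

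We therefore do not expand around such a product. Instead we show that an unpaired particle, which we call a \emph{tracer}, costs a positive energy. The reason is that a tracer can be deleted, or it can be duplicated and bound to its copy, and on average these operations lower the energy. Tracers differ from the true spin excitations by terms of order $n^{-1/2}$ per particle, and these are controlled by a suitable norm.

Several tools are borrowed. The sign change for $u<0$ is the generalized Jordan--Wigner transformation of Okunishi and Harada \cite{OH}. The positivity argument in Section \ref{sec:half} is a version of Lieb's spin-space reflection positivity \cite{Lieb,FL}. The order parameter is the twist of Lieb, Schultz and Mattis \cite{LSM}, and the passage from bounded charge fluctuations to broken translation symmetry is due to Aizenman, Goldstein and Lebowitz \cite{AGL}. Part 2 follows from part 3 by the method of \cite{HK,NS}. We also use weights of Combes--Thomas type and the IMS localization formula.

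\subsection{Organization of the paper}
Section \ref{sec:frame} introduces the tracer model, states our main estimate for it (Theorem \ref{thm:tracer}), and deduces Theorem \ref{thm:main}. Section \ref{sec:energy} proves that estimate. Throughout, $C$ denotes an absolute constant which may change from line to line.

\section{Tracer framework}\label{sec:frame}

\subsection{Tracer model}

Call the letters $1,\dots,n$ \emph{colours}, and add $m$ further letters, the \emph{tracers}. Consider the Hilbert space whose orthonormal basis consists of the words of length $N$ in which each tracer occurs exactly once. The operator $T_{ij}$ exchanges the letters at $i$ and $j$. The operator $Q_{ij}$ acts as before if both letters are colours, and as zero otherwise. We abbreviate $T_x=T_{x,x+1}$, and similarly for other two-site operators. Then \eqref{eq:ham} defines a self-adjoint operator on this space. Let $E(N,m)$ be its lowest eigenvalue, so that $E(N,0)=E_N$.

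\subsection{Main result for the tracer model}

\begin{theorem}[Tracers cost energy]\label{thm:tracer}
There are absolute constants $u_*<1$ and $C_1$ such that, in each of the cases below,
\begin{equation}\label{eq:tracer}
E(N,m)\ge E_N+\mu m-C_1\qquad\text{for all even }N\text{ and even }m\le N.
\end{equation}
Moreover, the term $C_1$ can be omitted for $N$ in an infinite set $\cN$.
\begin{enumerate}[(a),leftmargin=*]
\item $|u|<\frac12$, $n\ge400(1-2|u|)^{-2}$ and $\mu=0.24(1-2|u|)^2$. Here $\cN$ contains all even lengths.
\item $\frac12\le|u|<\frac59$, $n$ is large enough depending on $u$, and $\mu=\mu(u)>0$.
\item $u_*<|u|<1$, $n\ge(1-|u|)^{-3}$ and $\mu=\frac15(1-|u|)^2$.
\end{enumerate}
\end{theorem}

\subsection{Translation of tracer results to the quantum system}

Fix an even $N$. A tensor is \emph{traceless} if every $Q_{ij}$ annihilates it. Let $\cV_k\subseteq(\mathbb C^n)^{\otimes N}$ be spanned by the vectors consisting of a traceless tensor on some $k$ sites and singlets along a pairing of the other sites. The orthogonal complement of the traceless tensors is spanned by vectors with a singlet factor. By induction, the spaces $\cV_k$, $k$ even, therefore span $(\mathbb C^n)^{\otimes N}$. The vectors in $\cV_0$ are invariant.

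\begin{proposition}\label{prop:transfer}
Suppose that $E(N,m)\ge E_*+\mu m$ for all even $m\ge2$. Let $0<\theta\le\frac12$ and
\begin{equation}\label{eq:b}
0<b\le\mu-|u|(\cosh4\theta-1)-(1-u)\Big(2\sqrt{\tfrac6{n\theta}}+\tfrac6{n\theta}\Big).
\end{equation}
If $j\ge1$, any eigenvector of $H_N$ orthogonal to all $\cV_k$ with $k<j$ has energy at least $E_*+bj$.
\end{proposition}

\begin{proof}
A \emph{diagram} consists of $k$ labelled \emph{defects} at distinct sites and a pairing of the other sites into \emph{arcs}. Let $\cW_k$ be the complex vector space with the diagrams as basis. For an edge $e$, let $T_e$ act by exchanging its two sites. Let $nQ_e$ act by first contracting $e$ and then adding $e$ as an arc. Contracting $e$ gives a factor $n$ if $e$ is an arc, and gives $0$ if both its sites are defects. Otherwise it joins two arcs into one, or moves a defect to the far end of an arc.

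Given a traceless $k$-tensor, place it on the defects and place $\sum_a|a,a\ra$ on each arc. This maps $\cW_k$ into $\cV_k$ and intertwines the two actions of $H_N$. An eigenvector as in the statement is not orthogonal to some $\cV_k$ with $k\ge j$, so it yields a left eigenvector on $\cW_k$. It is thus enough to find, for even $k\ge2$, an inner product on $\cW_k$ in which $\operatorname{Re}H_N\ge E_*+bk$.

\emph{The inner product.} A \emph{marking} $\bz$ consists of one sequence $(z_0,z_1,\dots,z_{2l})$ of sites for each defect, where $l\ge0$ may depend on the defect and all sites are distinct. Let $|\bz|\ge k$ be the total number of these sites. Call the pairs $(z_{2i-1},z_{2i})$ the \emph{marked arcs} and the pairs $(z_{2i},z_{2i+1})$ the \emph{links}.

For a diagram $d$, define a vector $\Gamma_d(\bz)$ in the spin space of the sites outside $\bz$ as follows. It is zero unless each defect lies at the first site of its sequence and each marked arc is an arc of $d$. In that case it is the product of $\sum_a|a,a\ra$ over the remaining arcs. Extend linearly to $F\in\cW_k$. The map $F\mapsto\Gamma_F$ is injective, because markings with $|\bz|=N$ recover the coefficients of $F$. Put
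\[
g(x,y)=\frac1{1+\theta(|x-y|-1)},\qquad W(\bz)=\frac{\prod_{\text{links}}g}{\prod_{\text{marked arcs}}g},\qquad G_F=W\Gamma_F,
\]
and define $(F,F')=\sum_\bz\la G_F(\bz),G_{F'}(\bz)\ra$. Fix $F$, and write $G=G_F$ and $\cM=\sum_\bz|\bz|\|G(\bz)\|^2$.

For given lengths of the sequences, $G$ is a vector of the tracer model, with one tracer for each entry of $\bz$. Writing $H^{\rm tr}$ for the tracer Hamiltonian, we have by assumption
\begin{equation}\label{eq:mainterm}
\la G,H^{\rm tr}G\ra\ge E_*(F,F)+\mu\cM .
\end{equation}
We now compare $\operatorname{Re}(F,H_NF)$ with the left side.

\emph{Transpositions.} In $\operatorname{Re}(F,T_eF)$, the term of $\la G,T_eG\ra$ indexed by $\bz$ is multiplied by $\cosh\log(W(\bz)/W(T_e\bz))$. The logarithm is at most $2\theta|e\cap\bz|$ in absolute value. Each site lies in at most two edges, so
\begin{equation}\label{eq:Terr}
\sum_e\big|\operatorname{Re}(F,T_eF)-\la G,T_eG\ra\big|\le(\cosh4\theta-1)\cM .
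\end{equation}

\emph{Projections.} Let $\bz$ be disjoint from $e$. Let $\mathcal I^-(\bz,e)$, respectively $\mathcal I^+(\bz,e)$, be the set of markings obtained by inserting the two sites of $e$, in either order, immediately before, respectively after, an entry of even index. Let $\alpha(\bz,e)$ be the contraction of $G(\bz)$ with $\sum_a\la a,a|$ on $e$, and set
\[
\alpha^\pm(\bz,e)=\sum_{\bz'\in\mathcal I^\pm(\bz,e)}r(\bz,\bz')G(\bz'),\qquad r(\bz,\bz')=\big(W(\bz')/W(\bz)\big)^{\pm1}.
\]
If $F/e$ denotes the contraction of $F$, then $W(\bz)\Gamma_{F/e}(\bz)=\alpha+\alpha^-$. Indeed, $\alpha$ accounts for the diagrams in which $e$ is an arc or contraction produces an unmarked arc. The term $\alpha^-$ accounts for those in which contraction produces a marked arc or moves a defect. Once the arc $e$ is added, it is either unmarked or marked, and the markings of the second kind are exactly those in the sets $\mathcal I^+(\bz,e)$. Hence
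\[
(F,nQ_eF)=\sum_{\bz\cap e=\varnothing}\la\alpha+\alpha^+,\alpha+\alpha^-\ra,
\qquad\text{while}\qquad
\la G,nQ_eG\ra=\sum_{\bz\cap e=\varnothing}\|\alpha\|^2 .
\]

If $(y,y')$ is inserted between consecutive entries $p,q$, then
\[
r=\frac{g(p,y)g(y',q)}{g(p,q)}\le g(p,y)+g(y',q),
\]
since $\theta\le\frac12$ implies $g(p,q)^{-1}\le g(p,y)^{-1}+g(y',q)^{-1}$. At an end of a sequence, $r$ equals the one term on the right which is defined. Also $\sum_{y\ne p}g(p,y)^2\le\Sigma:=3/\theta$. For either sign, each entry of $\bz$ borders exactly one place of insertion. Thus
\[
\sum_{\bz'\in\mathcal I^\pm(\bz,e)}r^2\le4\Sigma,\qquad\sum_e\sum_{\bz'\in\mathcal I^\pm(\bz,e)}r^2\le4\Sigma|\bz| .
\]
For either sign, a given $\bz'$ arises from at most $|\bz'|/2$ pairs $(\bz,e)$. Since $\|\alpha\|\le\sqrt n\|G(\bz)\|$, Cauchy--Schwarz gives
\[
\sum_{e,\bz}\|\alpha^\pm\|^2\le2\Sigma\cM,\qquad\sum_{e,\bz}\|\alpha\|\|\alpha^\pm\|\le\sqrt{2n\Sigma}\,\cM .
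\]
Therefore $\sum_e|(F,Q_eF)-\la G,Q_eG\ra|\le(2\sqrt{2\Sigma/n}+2\Sigma/n)\cM$. Together with \eqref{eq:mainterm} and \eqref{eq:Terr}, this gives
\[
\operatorname{Re}(F,H_NF)\ge E_*(F,F)+b\cM\ge(E_*+bk)(F,F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first choose $\theta$ and $b\le\frac18$ so that \eqref{eq:b} holds and
\begin{equation}\label{eq:nlarge}
n\ge400\big(1+(4+C_1)/b\big).
\end{equation}
In case (a) of Theorem \ref{thm:tracer} we may take $C_1=0$. Put $\kappa=1-2|u|$ and $\theta=\kappa/8$. For $n\ge2\cdot10^5\kappa^{-5}$, the right side of \eqref{eq:b} is at least $(0.24-0.064-0.047)\kappa^2$, so $b=\kappa^2/8$ works. In case (b), take $b=\min\{\mu/2,1/8\}$, then $\theta$ small, then $n$ large. In case (c), take $\theta=(1-|u|)/30$. With $n_0$ as stated and $C$ large, each subtracted term in \eqref{eq:b} is at most $(1-|u|)^2/100$, so $b=(1-|u|)^2/6$ works. In all cases set $\gamma=2b$.

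\emph{Part 3} is Proposition \ref{prop:transfer} with $E_*=E_N$ and $j=2$.

\emph{Part 1.} Let $\cO_N$ count the colours which occur an odd number of times in $[1,N]$, and let $S_N=\sum_{x=1}^NJ_x$. Both commute with $H_N$. The space $\cV_k$ lies in the spectral subspaces $\{\cO_N\le k\}$ and $\{|S_N|\le k\}$. So Proposition \ref{prop:transfer} gives, for all even $N$,
\begin{equation}\label{eq:coercive}
H_N\ge E_N-C_1+b\,\cO_N,\qquad H_N\ge E_N-C_1+b|S_N| .
\end{equation}
Note that $\e^{\mathrm i\pi J}=-V$, where $V=1$ for even $n$ and $V=\mathrm{diag}(1,\dots,1,-1)$ for odd $n$. Note also that each term of \eqref{eq:ham} has norm $1$.

Let $\Omega$ be a normalized ground state with $N\in\cN$. Cutting the chain after site $x$ shows that $\la H_x\ra\le E_x+2$. Hence $\la\cO_x\ra\le n/400$ by \eqref{eq:nlarge} and \eqref{eq:coercive}; for odd $x$ we use $\cO_x\le\cO_{x-1}+1$. By symmetry among the colours,
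\[
\|(V^{\otimes x}-1)\Omega\|^2\le4\la\cO_x\ra/n\le0.01 .
\]
Let $f$ equal $1$ up to $x$ and $0$ from $x+R$ on, and be linear in between. Put $J(f)=\sum_yf(y)J_y$. This operator is charged, so $J(f)\Omega$ is orthogonal to the invariant vectors. By part 3,
\[
\gamma\|J(f)\Omega\|^2\le\tfrac12\big\la[J(f),[H_N,J(f)]]\big\ra\le2/R ,
\]
and so $\|(\e^{\mathrm i\pi J(f)}-1)\Omega\|\le0.29$. Now $\e^{\mathrm i\pi J(f)}=(-1)^xV^{\otimes x}U_x$, where $U_x$ is a unitary with real part $D_x$. Thus $\|((-1)^xU_x-1)\Omega\|\le0.39$, which gives $(-1)^x\la D_x\ra\ge0.9$.

Average the state over the even shifts which place the origin in the middle half of the chain, and take a subsequential limit along $\cN$. The result is an $O(n)$- and $2\mathbb Z$-invariant ground state with $(-1)^x\la D_x\ra\ge0.9$ for all $x$. Its unit shift is the second state.

Suppose next that $\omega$ is an extremal, shift-invariant ground state. Extremal ground states are pure, hence clustering, and ground states minimize the energy under local modifications \cite[Theorems 5.3.37, 2.6.10 and 6.2.52]{BrRo}. The latter gives $\omega(H_N)\le E_N+4$. By \eqref{eq:coercive}, both $\omega(|S_N|)$ and $\omega(\cO_N)$ are at most $n/400$ for all $N$, for any labelling of the colours. We may choose the labelling so that $\omega(V^{\otimes N})\ge\frac12$ for infinitely many odd $N$. For these $N$ we have $\omega(\e^{\mathrm i\pi S_N})\le-\frac12$.

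Under $\omega$, the commuting variables $J_x$ form a stationary mixing sequence with tight partial sums. A stationary sequence with tight partial sums is a coboundary \cite{Schmidt,AGL}: $S_N=Y\circ\tau^N-Y$ for a measurable $Y$, where $\tau$ is the shift. Mixing now gives $\omega(\e^{\mathrm i\pi S_N})\to|\mathbb E\,\e^{\mathrm i\pi Y}|^2\ge0$, a contradiction.

\emph{Part 2.} Let $\|A\|=\|B\|=1$, and let $d$ be the distance between the supports. Both $B\Omega$ and $B^*\Omega$ are orthogonal to the invariant vectors. Hence
\[
F(s):=\big\la[A,\e^{\mathrm isH_N}B\e^{-\mathrm isH_N}]\big\ra=\int\e^{\mathrm isE}\,\mathfrak m_+(\mathrm dE)-\int\e^{-\mathrm isE}\,\mathfrak m_-(\mathrm dE),
\]
where $\mathfrak m_\pm$ are complex measures on $[\gamma,\infty)$ of total variation at most $1$. We must bound $\int\e^{-tE}\mathfrak m_+(\mathrm dE)$, whose modulus is at most $\e^{-\gamma t}$. For $d>0$, the Lieb--Robinson bound \cite{NS} states that $|F(s)|\le C|\Lambda(A)|\e^{-d}(\e^{c_0|s|}-1)$ with an absolute $c_0\ge1$. Put $s_0=d/(2c_0)$ and $v=s_0/\gamma$. We may assume that $\gamma s_0\ge1$ and $t\le s_0/4$, and by continuity that $t>0$. With $\mathrm N$ the standard normal distribution function,
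\[
\frac1{2\pi\mathrm i}\int\frac{\e^{-(s-\mathrm it)^2/2v}}{s-\mathrm it}F(s)\,\mathrm ds
=\int\e^{-tE}\mathrm N(E\sqrt v)\,\mathfrak m_+(\mathrm dE)-\int\e^{tE}\mathrm N(-E\sqrt v)\,\mathfrak m_-(\mathrm dE).
\]
The right side is within $2\e^{-\gamma s_0/4}$ of the quantity to be bounded. On the left, $|s|\le s_0$ contributes at most $C|\Lambda(A)|\,d\,\e^{-d/2+\gamma s_0/32}$, and $|s|>s_0$ at most $C\e^{-15\gamma s_0/32}$. The claim follows.
\end{proof}

\section{The energy of tracers}\label{sec:energy}

\subsection{Slots and basic tools}

By continuity we may assume that $a:=|u|>0$. Put $\eps=(1-a)/a$, and let $P_{ij}$ be the projection onto words with equal letters at $i$ and $j$. Define
\[
K_x=1-T_x,\qquad h_x=K_x-\eps Q_x,\qquad Z_{ij}=2(P_{ij}-Q_{ij})\one_{u<0}\ge0,\qquad\sH=\sum_x(h_x+Z_x).
\]
The off-diagonal entries of $\sH$ are nonpositive. If $u>0$, the tracer Hamiltonian equals $a\sH-a(N-1)$. If $u<0$, order the alphabet and multiply each word by $(-1)^{\#\text{inversions}}$. This sign change sends $T_x$ to $2P_x-T_x$ and fixes $Q_x$, so it brings the Hamiltonian to the same form. The lowest eigenvalue $\cE(N,m)$ of $\sH$ therefore satisfies
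\[
E(N,m)-E_N=a\big(\cE(N,m)-\cE(N,0)\big).
\]

Call an operator, or a density matrix, \emph{invariant} if before the sign change it commutes with $O(n)$ acting on the colours. The operators $\sH$ and $K_x+Z_x$ are invariant. The lowest eigenvalue of an invariant self-adjoint operator is attained in an invariant state. In an invariant state, conditionally on the positions of the tracers,
\begin{equation}\label{eq:Z}
\la Z_{ij}\ra\le4/n\ \text{ if only tracers lie between $i$ and $j$},\qquad\la Z_{ij}\ra\le C|i-j|/n\ \text{ always}.
\end{equation}
Indeed, on two colours the $O(n)$-average of $P$ is $(1+T+nQ)/(n+2)\le Q+2/n$. With the other letters fixed, the sign change alters the singlet on $\{i,j\}$, up to an overall sign, only in the colours occurring between $i$ and $j$. So it fixes $Q_{ij}$ in the first case, and in general changes it by at most $2\sqrt{|i-j|/n}$ in norm.

Now consider \emph{background} words $w$ of length $\ell$ with $m$ tracers, and write $\sH_0$ for $\sH$ acting on them. An additional tracer occupies one of the \emph{slots} $X\in\{0,\dots,\ell\}$, where $X$ is the number of background letters to its left. It interrupts the background bond $X$. We set $K_x=h_x=Z_x=0$ unless $1\le x<\ell$. Let $\cL\ge0$ be the graph Laplacian of the path $\{0,\dots,\ell\}$, and $\cL_2\ge0$ that of the triangle $\{0\le X\le Y\le\ell\}\subset\mathbb Z^2$. On functions of $(w,X)$, respectively $(w,X,Y)$, define
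\[
\sH_1=\sH_0-h_X+\cL,\qquad\sH_2(s)=\sH_0-\sum_{x\in\{X,Y\}}h_x+\cL_2-s\one_{X=Y}.
\]
The sum has only one term when $X=Y$. Let $\lambda_1$ and $\lambda_2(s)$ be the lowest eigenvalues.

\begin{lemma}\label{lem:compare}
We have $0\le\lambda_1-\cE(\ell+1,m+1)\le4/n$, and
\[
\lambda_2(0)\le\cE(\ell+2,m+2)+8/n,\qquad\cE(\ell+2,m)\le\lambda_2(\eps)+8/n .
\]
\end{lemma}

\begin{proof}
With one additional tracer, $\sH=\sH_1-Z_X$, and the first claim follows from \eqref{eq:Z}. With two additional tracers, adding $\sum_{x\in\{X,Y\}}Z_x$ to $\sH$ likewise raises its lowest eigenvalue by at most $8/n$. The resulting operator has nonpositive off-diagonal entries, so it has a ground state symmetric in the two tracers. On symmetric functions it equals $\sH_2(0)$.

For the last claim, let $\Phi\ge0$ be a normalized ground state of $\sH_2(\eps)$. Replace both tracers by the same colour and mark their sites. This gives a unit vector $\tilde\Phi=n^{-1/2}\Phi$ on triples $(\sigma,i,j)$, where $i<j$ and $\sigma_i=\sigma_j$. Our trial vector is $\psi(\sigma)=(\sum_{i,j}\tilde\Phi(\sigma,i,j)^2)^{1/2}$.

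By Cauchy--Schwarz, $\psi(\sigma)\psi(\sigma')$ is at least the sum of $\tilde\Phi(\sigma,i,j)\tilde\Phi(\sigma',i',j')$ along any partial injection $(i,j)\mapsto(i',j')$. For $T_x$, let the marks move with the letters. For $Q_x$, keep the marks fixed, and discard the terms where the bond carries exactly one mark. Then unmarked bonds contribute the corresponding background terms, and a doubly marked bond contributes $-\eps$. Singly marked bonds contribute $\cL_2$, together with the diagonal term $2P_x$ if $u<0$. There are at most four such bonds, and on each $P_x$ has mean at most $1/n$. As $Z_X,Z_Y\ge0$, the claim follows.
\end{proof}

The next lemma turns an attraction at $X=Y$ into a binding energy. Let $\beta(\xi)=\xi^2/(2+\xi)$ for $\xi\ge0$, and $\beta(\xi)=\xi$ for $\xi<0$. This function is increasing and $1$-Lipschitz.

\begin{lemma}[Binding]\label{lem:bind}
Let $\Psi_{XY}(w)$ be real, with $\Psi_{XY}^2\le\Psi_{XX}\Psi_{YY}$ and $\sum_{w,X}\Psi_{XX}^2=1$. Suppose that
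$\la\chi^2\Psi,(\sH_2(\eps)-\lambda)\Psi\ra\le-\xi$ whenever $\chi=\rho^{Y-X}$ with $0<\rho\le1$. Then $\lambda_2(\eps)\le\lambda-\beta(\xi)$.
\end{lemma}

\begin{proof}
For $\xi\le0$, take $\rho=1$ and use $\|\Psi\|\ge1$. For $\xi>0$, take $\rho=2/(2+\xi)$. On each level $Y-X=r$ the squared norm of $\Psi$ is at most $1$, so $\|\chi\Psi\|^2\le(1-\rho^2)^{-1}$. The edges of the triangle between consecutive levels form two matchings. Denoting values at the two ends of an edge by $\chi,\chi'$ and $\Psi,\Psi'$, we get
\[
\la\chi\Psi,(\sH_2(\eps)-\lambda)\chi\Psi\ra\le-\xi+\sum_w\sum_{\rm edges}(\chi-\chi')^2\Psi\Psi'\le-\xi+2\,\frac{1-\rho}{1+\rho}=-\frac{\beta(\xi)}{1-\rho^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:tracer}(a)}\label{sec:half}

Here $\eps>1$. Put $B_x=T_x+\eps Q_x$, a matrix with nonnegative entries. With $A_2$ the adjacency matrix of the triangle, counting bonds gives
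\[
\ell+1-\sH_2(s)=\sum_{x\notin\{X,Y\}}B_x-\sum_xZ_x+A_2+(1+s)\one_{X=Y}.
\]
We compare this with an operator $M$ on families $\Psi(w)$ of real symmetric matrices indexed by the slots. Let $A$ be the adjacency matrix of the path, let $\Pi_x=1-|x\ra\la x|$, and set
\[
(M\Psi)(w)=A\Psi(w)+\Psi(w)A+\sum_{x,w'}\big[B_x(w,w')\Pi_x\Psi(w')\Pi_x-Z_x(w,w')\Psi(w')\big].
\]
Write the largest eigenvalue of this self-adjoint operator as $\ell+1-\lambda$.

In the natural orthonormal basis, $M$ is obtained from $\ell+1-\sH_2(-1)$ by multiplying the entries of $A_2$ between levels $0$ and $1$ by $\sqrt2$. All off-diagonal entries are nonnegative, so $\lambda\le\lambda_2(-1)$.

Consider the cone of families with every $\Psi(w)$ positive semidefinite. It is preserved by $\Psi\mapsto\e^{tA}\Psi\e^{tA}$. It is also preserved by the sum in the definition of $M$, once a multiple of the identity is added. By the Trotter formula, $\e^{tM}$ preserves the cone for $t\ge0$. The cone is closed and spans the space, so letting $t\to\infty$ shows that it contains a top eigenvector $\Psi$. Normalize $\Psi$ as in Lemma \ref{lem:bind} and restrict it to the triangle. The eigenvalue equation becomes
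\[
\big((\sH_2(\eps)-\lambda)\Psi\big)_{XY}=\one_{X=Y}\big(\Psi_{X-1,X}+\Psi_{X,X+1}-(1+\eps)\Psi_{XX}\big),
\]
where entries out of range are zero. Since $|\Psi_{X,X+1}|\le\frac12(\Psi_{XX}+\Psi_{X+1,X+1})$, Lemma \ref{lem:bind} applies with $\xi=\eps-1$. Thus $\lambda_2(-1)-\lambda_2(\eps)\ge\beta(\eps-1)$. By concavity of $\lambda_2$,
\[
\lambda_2(0)-\lambda_2(\eps)\ge\frac\eps{1+\eps}\,\beta(\eps-1)=\eps(1-2a)^2 .
\]
Lemma \ref{lem:compare} now gives
\[
E(N,m+2)-E(N,m)\ge(1-a)(1-2a)^2-16a/n\ge0.48(1-2a)^2 ,
\]
and the result follows by summing over $m$.\qed

\subsection{Duplicating a tracer}\label{sec:dup}

For $\eps\le1$ we need a more precise trial function. Join two background words if the corresponding entry of $\sH_0$ is nonzero. For each connected component $\mathcal C$, the operator $\sH_1$ acts irreducibly on $\mathcal C\times\{0,\dots,\ell\}$, since a tracer in slot $0$ interrupts nothing. Choose a component on which $\lambda_1$ is attained. Let $\phi(w)>0$ be the Perron--Frobenius eigenvector of $\sH_0$ on $\mathcal C$, with eigenvalue $\lambda_0\ge\cE(\ell,m)$. Write that of $\sH_1$ as $\phi(w)f_X(w)$. Put
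\[
\nu=\lambda_1-\lambda_0,\qquad p_X=f_X^2,\qquad\Phi(w,X)=\phi(w)p_X(w),
\]
and scale $f$ so that $\|\Phi\|=1$. Finally let $\cD=\la\sH_0-\lambda_0\ra_\Phi\ge0$.

\begin{lemma}[Duplication]\label{lem:dup}
For every $\eps>0$,
\begin{gather}
\lambda_2(\eps)\le2\lambda_1-\lambda_0-\beta\big(\eps+\nu-\tfrac12\cD\big),\label{eq:dup}\\
\tfrac34\big(\cD+\la\cL\ra_\Phi\big)\le\nu+\la h_X\ra_\Phi.\label{eq:moser}
\end{gather}
\end{lemma}

\begin{proof}
Keep $B_x=T_x+\eps Q_x$ for $1\le x<\ell$. Add one more index $*$, different from every slot, with $B_*=2\cdot\one_{u<0}\sum_xQ_x$. Give the \emph{transition} $(x,w,w')$ the weight $\varpi=\phi(w)B_x(w,w')\phi(w')$, where $w=w'$ is allowed. This weight is symmetric in $w,w'$. A prime denotes evaluation at $w'$, and $\sum\varpi(\cdots)$ denotes the weighted sum over all transitions. Then
\[
\cD=\tfrac12\sum\varpi\sum_X(p_X-p_X')^2 .
\]
Let $d_X=f_X-\one_{x\ne X}f_X'$ and $\iota_X=\one_{0<X<\ell}$. The eigenvalue equation for $\sH_1$ reads
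\begin{equation}\label{eq:eigen}
\sum_{x,w'}\varpi\,d_X+\phi^2\big((\cL f)_X-\iota_Xf_X\big)=\nu\phi^2f_X .
\end{equation}

To prove \eqref{eq:moser}, multiply by $f_X^3$ and sum over $w$ and $X$. In the term with $\cL$, and in the terms with $x\ne X$, symmetrize and use $(s^3-t^3)(s-t)\ge\frac34(s^2-t^2)^2$. In the terms with $x=X$, symmetrizing $p_X^2$ gives $\frac12(p_X-p_X')^2+p_Xp_X'$. The products $p_Xp_X'$ combine with the terms containing $\iota_X$ to give $-\la h_X\ra_\Phi$. This proves \eqref{eq:moser}.

For \eqref{eq:dup} we apply Lemma \ref{lem:bind} to $\Psi_{XY}=\phi f_Xf_Y$ and $\lambda=\lambda_0+2\nu$. For all $X\le Y$,
\[
f_Xf_Y-\one_{x\notin\{X,Y\}}f_X'f_Y'=d_Xf_Y+f_Xd_Y-d_Xd_Y .
\]
When $X=Y$, the terms with $\cL$ and $\iota$ occur once rather than twice. Hence \eqref{eq:eigen} gives
\[
-\phi\big((\sH_2(\eps)-\lambda)\Psi\big)_{XY}=\sum_{x,w'}\varpi\,d_Xd_Y+\one_{X=Y}\Big[(\eps+\nu)\phi^2p_X-\sum_{x,w'}\varpi f_Xd_X\Big].
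\]
Multiply by $\chi^2f_Xf_Y$ and sum over $w$ and $X\le Y$. Writing $y_X=f_Xd_X$ and $q(y)=\sum_{X,Y}\rho^{2|X-Y|}y_Xy_Y$, where the last sum is over all pairs of slots, we obtain
\begin{equation}\label{eq:pairing}
-\la\chi^2\Psi,(\sH_2(\eps)-\lambda)\Psi\ra=\eps+\nu+\frac12\sum\varpi\Big[q(y)+\sum_Xp_X\big(\one_{x\ne X}p_X'-p_X\big)\Big].
\end{equation}
Now average each transition with its reverse. The average $\bar y$ of the two vectors $y$ has entries $\frac12(f_X-f_X')^2\ge0$ for $X\ne x$, and $\bar y_x=\frac12(p_x+p_x')$. The form $q$ is positive semidefinite and has nonnegative coefficients. So the average of $q(y)$ is at least $q(\bar y)\ge\bar y_x^2$, where we set $\bar y_*=0$. Since $\bar y_x^2-\frac12(p_x^2+p_x'^2)=-\frac14(p_x-p_x')^2$, the averaged bracket in \eqref{eq:pairing} is at least $-\frac12\sum_X(p_X-p_X')^2$. Thus \eqref{eq:pairing} is at least $\eps+\nu-\frac12\cD$, as required.
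\end{proof}

\subsection{A local bound on the kinetic energy}

To use Lemma \ref{lem:dup} for small $\eps$, we need $\cD$ to be small compared with $\eps$. This will come from Lemma \ref{lem:local} below. For an interval $I$ of sites, let $\cK_I$ be the sum of $K_x$ over the bonds in $I$.

\begin{lemma}\label{lem:unc}
If $|I|\le n$, then $\sum_{x:\,x,x+1\in I}Q_x\le16(1+|I|\cK_I)$.
\end{lemma}

\begin{proof}
Let $I=\{1,\dots,L\}$ and let $\psi$ be a unit vector. Since $\|Q_{ij}Q_{ij'}\|\le1/n$ for $j\ne j'$, we have $\sum_{j\in I\setminus\{i\}}Q_{ij}\le2$. For $j>x$ we have $\|Q_{x,j+1}\psi\|=\|Q_{xj}T_j\psi\|$. Hence $\|Q_x\psi\|\le\|Q_{xj}\psi\|+\sum_{x<i<L}\|Q_{xi}K_i\psi\|$. For $x\le L/2$, square this and average over $j>x$:
\[
\|Q_x\psi\|^2\le\frac4L\sum_{j>x}\|Q_{xj}\psi\|^2+2L\sum_{x<i<L}\|Q_{xi}K_i\psi\|^2 .
\]
As $K_i^2=2K_i$, the sum over these $x$ is at most $4+8L\la\cK_I\ra$. The other bonds are treated by reflection.
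\end{proof}

Split the bonds into blocks of about $1/(32\eps)$ bonds each. For small $\eps$ and $n\ge\eps^{-2}$, the lemma then gives
\begin{equation}\label{eq:C0}
\cE(N,m)\ge-C_0\eps^2N-16\eps,
\end{equation}
with an absolute constant $C_0$.

\begin{lemma}\label{lem:local}
For each $\eta>0$, the following holds if $\eps$ is small enough and $n\ge\eps^{-2}$. Suppose that
\begin{equation}\label{eq:hyp}
\cE(\ell+j,m+j)\ge\lambda_*-C_0\eps^2j\qquad\text{for all }j\ge0.
\end{equation}
Then for every slot $X$, the background operator $\cA=\sH_0-\lambda_*\ge0$ satisfies
\[
\cA\ge(1-\eta)(K_{X-1}+K_X+K_{X+1})-\eta\eps .
\]
\end{lemma}

\begin{proof}
We may assume $\eta\le\frac14$. We first prove a bound with an error of order $\eps$, and then reduce the error.

\emph{Step 1: dilution.} Let $r=\lfloor\eta/(100\eps)\rfloor$ and $\omega_x=(1-\eta)\min\{1,\e^{1-|x-X|/r}\}$. Given a background vector, insert $j_x\ge0$ new tracers into each slot $x$, with amplitude $\prod_x(1-\omega_x)^{1/2}\omega_x^{j_x/2}$, symmetrically in their labels. This defines an isometry into the direct sum over $j=\sum j_x$ of the tracer spaces.

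The background bond $x$ is uninterrupted with probability $1-\omega_x$. Bonds between two new tracers have zero energy. Exchanges of new tracers with the $x$-th background letter contribute $(\sqrt{\omega_x}-\sqrt{\omega_{x-1}})^2$ in total. So \eqref{eq:hyp} gives
\[
\sum_x(1-\omega_x)(h_x+Z_x)+\sum_x\big(\sqrt{\omega_x}-\sqrt{\omega_{x-1}}\big)^2\ge\lambda_*-C_0\eps^2\sum_x\frac{\omega_x}{1-\omega_x}.
\]
The second and third sums are at most $C/r$ and $Cr/\eta$. Hence $\cA\ge\sum\omega_xh_x-C_\eta\eps$. On a block of $r$ bonds, $\omega$ varies by a factor of at most $\e$. Lemma \ref{lem:unc}, applied to each block, gives $\eps\sum\omega_xQ_x\le\eta\sum\omega_xK_x+C\eps$. We conclude that
\begin{equation}\label{eq:dilute}
\cA\ge(1-\eta)^2\sum_{|x-X|\le r}K_x-C_\eta\eps ,
\end{equation}
where $C_\eta$ depends only on $\eta$.

\emph{Step 2: localization.} Fix a large integer $L$, and let $\eps$ be so small that $r>L$. Let $I_s=[X-s+1,X+s]\cap[1,\ell]$ and $\cK=\cK_{I_{L+1}}$. Let $S_s$ be the projection onto vectors symmetric under all permutations of $I_s$. These projections decrease in $s$. The Laplacian of the symmetric group on $k$ letters, generated by adjacent transpositions, has gap $2-2\cos(\pi/k)\ge4/k^2$ \cite{Bacher}. Therefore
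\begin{equation}\label{eq:sym}
1-S_s\le s^2\cK,\qquad s\le L+1 .
\end{equation}
Put $\Theta=\sum_{s=2}^L\vartheta_sS_s$, where $\vartheta_s$ is proportional to $1/s$ and $\sum\vartheta_s=\pi/2$. Thus $\vartheta_s\le C/(s\log L)$. Let $\zeta_1=\sin\Theta$ and $\zeta_2=\cos\Theta$, and define
\[
\mathrm{Err}(B)=\zeta_1B\zeta_1+\zeta_2B\zeta_2-B=\tfrac12\big(\e^{\mathrm i\Theta}B\e^{-\mathrm i\Theta}+\e^{-\mathrm i\Theta}B\e^{\mathrm i\Theta}\big)-B .
\]
We have $\zeta_2=1$ on the kernel of $S_2$ and $\zeta_2=0$ on the range of $S_L$. So $\zeta_2\cK_{I_2}\zeta_2=\cK_{I_2}$ and $\zeta_2^2\le L^2\cK$. Using $\cA\ge0$ between the factors $\zeta_1$, and \eqref{eq:dilute} between the factors $\zeta_2$, we get
\[
\cA\ge(1-\eta)^2\cK_{I_2}-C_\eta\eps L^2\cK-\mathrm{Err}(\cA).
\]
Only bonds in $I_{L+1}$ contribute to $\mathrm{Err}(\cA)$. We bound the three kinds of terms in an invariant state.

The operator $K_x$ commutes with $S_s$ unless $|x-X|=s$. In that case it commutes with $S_{s-1}$ and annihilates $S_{s+1}$, so
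\[
(1-S_s)K_xS_s=(S_{s-1}-S_s)K_x(S_s-S_{s+1}).
\]
Now $\mathrm{Err}(K_x)$ equals $\cos\vartheta_s-1$ times the sum of this operator and its adjoint. It is therefore at most $\vartheta_s^2(S_{s-1}-S_{s+1})$. Summation by parts and \eqref{eq:sym} give $\sum_x\mathrm{Err}(K_x)\le C\cK/\log L$.

Next, $\|\mathrm{Err}(Q_x)\|\le1$ and $S_L\mathrm{Err}(Q_x)S_L=0$, so $|\la\mathrm{Err}(Q_x)\ra|\le2\la1-S_L\ra^{1/2}$. The terms $-\eps Q_x$ thus contribute at most $C\eps L^2\la\cK\ra^{1/2}\le\eta\eps+C\eta^{-1}L^4\eps\la\cK\ra$.

Finally, each $\zeta_i$ is a linear combination of permutations of $I_L$ whose coefficients have absolute sum at most $2$. By \eqref{eq:Z}, the terms $Z_x$ contribute at most $CL^2/n$.

Altogether,
\[
\la\cA\ra\ge(1-\eta)^2\la\cK_{I_2}\ra-\delta\la\cK\ra-\eta\eps-CL^2/n,\qquad\delta=\frac C{\log L}+(C_\eta L^2+C\eta^{-1}L^4)\eps .
\]
By \eqref{eq:dilute}, $\cK\le2(\cA+C_\eta\eps)$. Choose $L$ large and then $\eps$ small, so that $2\delta(1+C_\eta)\le\eta$. Using \eqref{eq:Z} once more and $n\ge\eps^{-2}$, we find for small $\eps$ that
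\[
(1+\eta)\la\cA\ra\ge(1-\eta)^2\sum_{|x-X|\le1}\la K_x+Z_x\ra-3\eta\eps .
\]
The operators on both sides are invariant, so the inequality holds in all states. Drop $Z_x\ge0$ and replace $\eta$ by $\eta/3$ to finish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tracer}(b) and (c)}

Now $\eps\le1$, so the terms of $\sH$ are bounded by an absolute constant. Lemma \ref{lem:dup} compares chains of different lengths, and we will apply it at a length where the energy is nearly minimal.

Let $\bar\mu\in(0,1]$, to be chosen below, and put
\[
F(N)=\min\{\cE(N,m)-\bar\mu m:\ 0\le m\le N,\ m\equiv N\bmod2\}.
\]
Dropping the parity condition changes $F$ by at most $C$, since we can decouple the last site and put either a colour or a tracer there. Cutting a bond then shows that $|F(N+N')-F(N)-F(N')|\le C$. Hence $|F(N)-e_0N|\le C$ for some $e_0$. Set
\[
e_1=e_0+\bar\mu,\qquad c_*=\liminf_{N\to\infty}\big(F(N)-e_0N\big),\qquad G(N,m)=\cE(N,m)-\bar\mu m-e_0N-c_* ,
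\]
where always $m\equiv N\bmod2$. As $\cE(N,N)=0$, we have
\begin{equation}\label{eq:e1}
\liminf_{N\to\infty}\ \min_m\cE(N,m)/N\le e_1\le0 .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
G(N,m)\ge1/n\qquad\text{for all large }N\text{ and all }m\ge1 .
\end{equation}

This implies the theorem with $\mu=a\bar\mu$. Indeed, $\min_mG(N,m)<1/n$ for infinitely many $N$. By \eqref{eq:claim}, all large such $N$ are even and have their minimum at $m=0$. They form the set $\cN$. The sequence $\cE(N,0)$ is also within $C$ of a linear function, and it agrees with $F$ on $\cN$. So $\cE(N,0)\le F(N)+C$ for all $N$, which is \eqref{eq:tracer}.

Suppose that \eqref{eq:claim} fails. Then $G(\ell+1,m+1)<1/n$ for some $m\ge0$ and some $\ell$ so large that $G\ge-1/n$ at all lengths from $\ell$ on. Use the notation of Section \ref{sec:dup} for this background, and put
\[
\lambda_*=\bar\mu m+e_0\ell+c_*-1/n,\qquad\Delta=\lambda_0-\lambda_*,\qquad\xi=\eps+\nu-\tfrac12\cD .
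\]
For all $j\ge0$ we have
\begin{equation}\label{eq:extremal}
\cE(\ell+j,m+j)\ge\lambda_*+je_1,
\end{equation}
and in particular $\Delta\ge0$. Also $\cE(\ell+2,m)\ge\lambda_*+2e_0$. Lemma \ref{lem:compare} gives
\begin{equation}\label{eq:nu}
e_1\le\lambda_1-\lambda_*=\nu+\Delta\le e_1+6/n,\qquad\lambda_2(\eps)\ge\lambda_*+2e_0-8/n .
\end{equation}
Inserting these in \eqref{eq:dup}, we obtain
\begin{equation}\label{eq:contra}
\Delta+\beta(\xi)\le2\bar\mu+20/n .
\end{equation}
We show that this is impossible.

\emph{Case (b).} Here $\eps>\frac45$, so $\xi_0:=(5\eps-4)/6>0$. Take $\bar\mu=\beta(\xi_0)/4$. Since $Q_x+Q_{x+1}\le1+\frac1n$, \eqref{eq:e1} gives $e_1\ge-\frac\eps2(1+\frac1n)$. As $\Phi$ has nonnegative entries, $\la h_X\ra_\Phi\le1$. Thus $\cD\le\frac43(1+\nu)$ by \eqref{eq:moser}, and
\[
\xi\ge\eps-\tfrac23+\tfrac13\nu\ge\xi_0-\tfrac1n-\Delta .
\]
Hence $\Delta+\beta(\xi)\ge\beta(\xi_0)-1/n$. This contradicts \eqref{eq:contra} when $n>42/\beta(\xi_0)$.

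\emph{Case (c).} Take $\bar\mu=\eps^2/5$, so that $a\bar\mu\ge(1-a)^2/5$. We have $n\ge\eps^{-3}$, and we can make $\eps$ as small as we like by the choice of $u_*$. By \eqref{eq:C0} and \eqref{eq:e1}, $e_1\ge-C_0\eps^2$. So \eqref{eq:extremal} implies \eqref{eq:hyp}, and Lemma \ref{lem:local} applies with $\eta=10^{-3}$.

For any two background vectors $v,v'$, the triangle inequality and Cauchy--Schwarz give
\[
\la v,K_xv\ra\le\big(\sqrt2\|v-v'\|+\|K_x^{1/2}v'\|\big)^2\le5\big(\tfrac12\|v-v'\|^2+\la v',K_xv'\ra\big).
\]
Apply this to the components of a one-tracer vector at the slots $x$ and $x\pm1$, and sum over $x$ and both signs. Each edge of the path is used at most twice, so $2K_X\le5(\cL+K_{X-1}+K_{X+1})$. With Lemma \ref{lem:local}, this gives
\begin{equation}\label{eq:ladder}
h_X\le K_X\le\tfrac57\big(\cL+K_{X-1}+K_X+K_{X+1}\big)\le0.72(\cL+\cA)+\eta\eps .
\end{equation}

By \eqref{eq:nu}, $\nu+\Delta\le6/n\le\eta\eps$. Evaluate $\sH_1-\lambda_*=\cA+\cL-h_X$ in its ground state $\phi f$, where $\la\cA\ra\ge\Delta$. Then \eqref{eq:ladder} gives $0.28\Delta\le2\eta\eps$, so $\Delta\le8\eta\eps$. Next insert \eqref{eq:ladder} in \eqref{eq:moser}, using $\la\cA\ra_\Phi=\cD+\Delta$. Since $0.72<\frac34$, we get
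\[
0.03\,\cD\le\nu+0.72\Delta+\eta\eps\le2\eta\eps .
\]
Therefore $\xi\ge\eps-C_0\eps^2-8\eta\eps-34\eta\eps\ge0.95\eps$ for small $\eps$, and $\beta(\xi)\ge0.44\eps^2$. But the right side of \eqref{eq:contra} is at most $0.4\eps^2+20\eps^3$. For small $\eps$ this is a contradiction, and the proof is complete.\qed

\end{document}
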